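\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[sort]{natbib}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\val}{\mathsf{val}}
\newcommand{\pval}{\mathsf{pval}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\poa}{\mathsf{PoA}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\eps}{\varepsilon}

\title{Efficiency of the Generalized Second-Price Auction\\ under Autobidding: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Deng, Mahdian, Mao, Mirrokni, Zhang, and Zuo that bounds the price of anarchy of the generalized second-price auction with value maximizers in terms of the discount factors of the slots. The original proof uses two charging schemes and a convex hull argument. We replace them by one linear inequality, proved by comparing each bidder with a single pivot bidder. Changing one line of the proof gives a bound that is never weaker and is sometimes strictly stronger.
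\end{abstract}

\section{Introduction}

The generalized second-price (GSP) auction is a standard way to sell a ranked list of advertising slots~\citep{edelman2007,varian2007}. Its classical theory assumes that each advertiser maximizes value minus payment. For such advertisers, provided they do not overbid, every equilibrium achieves a constant fraction of the optimal welfare~\citep{caragiannis2015}. In other words, the price of anarchy (PoA) is bounded away from $0$.

Many advertisers now use \emph{autobidders}, which maximize value subject to a return-on-investment (ROI) constraint across many auctions~\citep{aggarwal2019}. \citet{deng2024} showed that GSP has no constant guarantee for these \emph{value maximizers}, and their main theorem gives a guarantee that depends on how quickly the slots lose value down the list. Their proof describes the tradeoff between value and payment in each auction as a region in the plane, and then studies the convex hull of these regions. We know of no other proof of the theorem. The purpose of this paper is to \emph{derive it directly from the allocation and payment rules}.

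\subsection{Our Results}

We prove the bound of \citet{deng2024} at full strength (Theorem~\ref{thm:main}): the discount factors may vary across auctions, the strategies may be randomized, and the bids are unrestricted. The proof consists of one inequality about a single auction (Lemma~\ref{lem:single}), which we sum over the auctions. It relies on no outside result. Their simplified bound follows from the same inequality (Corollary~\ref{cor:simplified}).

As a by-product, we characterize the coefficients for which the inequality holds (Theorem~\ref{thm:exact}). This improves the PoA bound for some discount factors. For example, with three slots discounted by $1$, $1$, and $1/4$, the guarantee rises from $4/11$ to $2/5$.

\subsection{Further Related Work}

Using payments as a lower bound on the welfare of autobidders goes back to \citet{aggarwal2019}. From \citet{deng2024} we keep the model and the idea of weighing payments against the values that bidders would get by bidding truthfully. Deducing a PoA bound from a linear inequality valid for all bids is the smoothness method~\citep{roughgarden2015,syrgkanis2013}, which \citet{colini2025} develop for autobidders in first-price auctions. One of our three cases uses a standard step from the study of GSP with utility maximizers: a deviating bidder either reaches her optimal slot or is blocked by a high bid~\citep{lucier2011,caragiannis2015}. That bid sets the price of the slot above it, a fact also used in the revenue analysis of \citet{lucier2012}.

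Other welfare guarantees for GSP rest on different assumptions, such as uniform bidding~\citep{deng2021,dutting2026}, reserve prices that approximate the values~\citep{balseiro2021}, or budgets together with a no-overbidding condition~\citep{kroll2026}. See \citet{aggarwal2024} for a survey of autobidding.

\section{Preliminaries}

\paragraph{Ad auctions.}
We use the notation of \citet{deng2024}. There are $n$ bidders and $m$ auctions, each with $s \ge 2$ slots. The slots of auction $j$ have discount factors $d_{j,1} \ge \dots \ge d_{j,s} \ge 0$ with $d_{j,1} > 0$, and we put $d_{j,k} = 0$ for $k > s$. Slot $k$ of auction $j$ is worth $v_{i,j} d_{j,k}$ to bidder $i$, where $v_{i,j} \ge 0$. We abbreviate
\[
    D_{j,k} = d_{j,1} + \dots + d_{j,k}, \qquad D_{j,0} = 0.
\]

\paragraph{The GSP rule.}
Each auction ranks the bidders by their nonnegative bids, with ties broken by any fixed rule. In auction $j$, the bidder of rank $k \le s$ gets slot $k$ and pays $d_{j,k}$ times the next bid in the ranking (or $0$ if there is none). We write $\val_{i,j}$ for the value that bidder $i$ gets in auction $j$, and $p_{i,j}$ for her payment.

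\paragraph{Value maximizers and the price of anarchy.}
A strategy of bidder $i$ is a possibly random vector of bids, one per auction. The strategies form an \emph{equilibrium} if each bidder $i$, given the others' strategies, maximizes $\sum_j \bE[\val_{i,j}]$ subject to the ROI constraint $\sum_j \bE[p_{i,j}] \le \sum_j \bE[\val_{i,j}]$. The \emph{welfare} is $W = \sum_{i,j} \bE[\val_{i,j}]$. Let $\opt_j$ be the optimal welfare of auction $j$, obtained by assigning its slots in decreasing order of value. Then $\poa(m,s,\{d_{j,k}\})$ is the infimum of $W / \sum_j \opt_j$ over all $n$, all values that are not identically zero, and all equilibria.

\paragraph{Proxy values.}
Given realized bids, the \emph{proxy value} $\pval_{i,j}$ is the value that bidder $i$ would get in auction $j$ if she alone changed her bid to $v_{i,j}$.

\section{The Proof at a Glance}

\paragraph{The existing approach.}
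In equilibrium, the welfare is at least the expected total proxy value and at least the expected total payment. The task is therefore to cover the optimal welfare by these two quantities. \citet{deng2024} cut the payments into pieces indexed by pairs of slots and distribute the pieces among the bidders. This yields two lower bounds per auction, which they combine by finding where a convex hull meets the diagonal.

\paragraph{Our approach.}
We bound one weighted sum of the two quantities, with the same weights in every auction, so that combining auctions is just addition. Within an auction, we go down the optimal assignment and stop at the first bidder whose value exceeds the current price of her optimal slot. She is the \emph{pivot}. A bidder above the pivot is covered by the payment for her optimal slot. A bidder below the pivot is covered by her proxy value, or else by the payment for the slot just above her optimal one. These payments are all different, so only the pivot causes any loss, and the weights are chosen to cover her.

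\section{Bounding the Optimal Welfare of a Single Auction}

The following lemma does not assume that the bids come from an equilibrium.

\begin{lemma}
\label{lem:single}
    Fix an auction $j$, and suppose that $\lambda \ge 1$ and $\gamma \ge 0$ satisfy
    \begin{equation}
    \label{eq:condition}
        d_{j,k} \le \lambda\, d_{j,k+1} + \gamma\, D_{j,k-1} \qquad \text{for all } k \in [s].
    \end{equation}
    Then for all values and all realized bids,
    \begin{equation}
    \label{eq:cover}
        \opt_j \le \lambda \sum_i \pval_{i,j} + (1 + \gamma) \sum_i p_{i,j}.
    \end{equation}
\end{lemma}

\begin{proof}
    Drop the index $j$. Adding bidders with value $0$ and bid $0$ if necessary, assume $n > s$. Number the bidders so that $v_1 \ge \dots \ge v_n$, and let $\beta_1 \ge \dots \ge \beta_n$ be the bids in sorted order. Then $\opt = \sum_{i \le s} v_i d_i$, and the payment for slot $\ell$ is $P_\ell = \beta_{\ell+1} d_\ell$. If $v_i > \beta_\ell$, then fewer than $\ell$ bids are at least $v_i$, so bidding $v_i$ secures rank $\ell$ or better. Thus
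    \begin{equation}
    \label{eq:outbid}
        v_i > \beta_\ell \quad \Longrightarrow \quad \pval_i \ge v_i d_\ell.
    \end{equation}

    Let the pivot $k$ be the smallest index in $[s-1]$ with $v_k > \beta_{k+1}$, or $k = s$ if there is none. Then $\pval_k \ge v_k d_{k+1}$, by \eqref{eq:outbid} if $k < s$ and because $d_{s+1} = 0$ if $k = s$. We bound each term $v_i d_i$ of $\opt$.
    \begin{itemize}
        \item If $i < k$, then $v_i \le \beta_{i+1}$, so $v_i d_i \le P_i$.
        \item If $i > k$, then either $v_i > \beta_i$ and $v_i d_i \le \pval_i$ by \eqref{eq:outbid}, or $v_i d_i \le \beta_i d_{i-1} = P_{i-1}$.
        \item If $i = k$, multiply \eqref{eq:condition} by $v_k$. Since $v_k d_\ell \le v_\ell d_\ell \le P_\ell$ for $\ell < k$, we get
        \begin{equation}
        \label{eq:pivot}
            v_k d_k \le \lambda\, \pval_k + \gamma \sum_{\ell < k} P_\ell.
        \end{equation}
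    \end{itemize}
    The first case uses $P_1, \dots, P_{k-1}$ and the second uses only $P_k, \dots, P_{s-1}$. Adding up,
    \[
        \opt \le \sum_{\ell < s} P_\ell + \sum_{i > k} \pval_i + \lambda\, \pval_k + \gamma \sum_{\ell < k} P_\ell,
    \]
    which implies \eqref{eq:cover} because $\lambda \ge 1$ and $\gamma \ge 0$.
\end{proof}

\section{Summing over All Auctions}

We can now prove the main theorem. If $d_{j_0,2} = 0$ below, all numerators vanish and the bound is read as $0$.

\begin{theorem}[{\citealp[Theorem~1]{deng2024}}]
\label{thm:main}
    Let $j_0$ be an auction that minimizes $d_{j,2}/d_{j,1}$. Then
    \[
        \poa(m,s,\{d_{j,k}\}) \ge \min_{j \in [m],\; 2 \le k \le s} \frac{d_{j_0,2}\, D_{j,k-1}}{d_{j_0,1}\, D_{j,k-1} - d_{j_0,1}\, d_{j,k+1} + d_{j_0,2}\, D_{j,k}}.
    \]
\end{theorem}

\begin{proof}
    We may assume $d_{j_0,2} > 0$. Set
    \[
        \lambda = \frac{d_{j_0,1}}{d_{j_0,2}}, \qquad
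        \gamma_{j,k} = \frac{d_{j,k} - \lambda\, d_{j,k+1}}{D_{j,k-1}}, \qquad
        \gamma = \max_{j \in [m],\; 2 \le k \le s} \gamma_{j,k}.
    \]
    The $(j,k)$ term of the minimum is positive, as $D_{j,k-1} \ge d_{j,k+1}$, and its reciprocal is $1 + \lambda + \gamma_{j,k}$. So the claimed bound is $1/(1 + \lambda + \gamma)$. We have $\lambda \ge 1$ and $\gamma \ge \gamma_{j,s} \ge 0$. Condition~\eqref{eq:condition} holds in every auction, for $k = 1$ by the choice of $j_0$ and for $k \ge 2$ by the choice of $\gamma$.

    Take any equilibrium. Summing the ROI constraints gives $\sum_{i,j} \bE[p_{i,j}] \le W$. A bidder who bids her value in every auction never pays more than she receives, so this deviation is feasible and cannot increase her expected value. Hence also $\sum_{i,j} \bE[\pval_{i,j}] \le W$. Summing \eqref{eq:cover} over $j$ and taking expectations, we obtain
    \begin{equation}
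    \label{eq:final}
        \sum_j \opt_j \le \lambda \sum_{i,j} \bE[\pval_{i,j}] + (1 + \gamma) \sum_{i,j} \bE[p_{i,j}] \le (1 + \lambda + \gamma)\, W,
    \end{equation}
    as required.
\end{proof}

\paragraph{The simplified bound.}
Inequality~\eqref{eq:final} is valid for any $\lambda \ge 1$ and $\gamma \ge 0$ such that \eqref{eq:cover} holds in every auction. Giving proxy values and payments the same weight recovers the second bound of \citet{deng2024}.

\begin{corollary}[{\citealp[Corollary~1]{deng2024}}]
\label{cor:simplified}
    Let $c = \min_{j \in [m],\, k \in [s]} (D_{j,k-1} + d_{j,k+1})/D_{j,k}$. Then $\poa(m,s,\{d_{j,k}\}) \ge c/2$.
\end{corollary}

\begin{proof}
    We have $c \le 1$ and may assume $c > 0$. Take $\lambda = 1 + \gamma = 1/c$. Then $D_{j,k} \le \lambda (D_{j,k-1} + d_{j,k+1})$, which is \eqref{eq:condition}, and \eqref{eq:final} gives the claim.
\end{proof}

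\section{Tightness of the Inequality}

Nothing in this section is needed for Theorem~\ref{thm:main}. \citet[Theorem~2]{deng2024} show that for every $t \in (0, 1/2)$ there are discount factors for which both the PoA and the bound of Theorem~\ref{thm:main} equal $t$. For other discount factors there can be room to improve, because the proof of Lemma~\ref{lem:single} does not use the proxy values of the bidders above the pivot. Using them gives the exact condition for \eqref{eq:cover}.

\begin{theorem}
\label{thm:exact}
    Fix an auction $j$, and let $\lambda \ge 1$ and $\gamma \ge 0$. Inequality~\eqref{eq:cover} holds for all $n$, all values, and all bids if and only if
    \begin{equation}
    \label{eq:exact}
        d_{j,k} \le \lambda\, k\, d_{j,k+1} + \gamma\, D_{j,k-1} \qquad \text{for all } k \in [s].
    \end{equation}
    Consequently, if every $d_{j,2}$ is positive, then $\poa(m,s,\{d_{j,k}\}) \ge 1/(1 + \lambda^* + \gamma^*)$, where
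    \[
        \lambda^* = \max_{j \in [m]} \frac{d_{j,1}}{d_{j,2}}, \qquad
        \gamma^* = \max_{j \in [m],\; 2 \le k \le s} \frac{d_{j,k} - \lambda^* k\, d_{j,k+1}}{D_{j,k-1}}.
    \]
\end{theorem}

\begin{proof}
    Suppose \eqref{eq:exact} holds, and follow the proof of Lemma~\ref{lem:single}. Every bidder $i \le k$ has $\pval_i \ge v_k d_{k+1}$. This is trivial if $k = s$, and otherwise follows from \eqref{eq:outbid} since $v_i \ge v_k > \beta_{k+1}$. Multiplying \eqref{eq:exact} by $v_k$ therefore gives \eqref{eq:pivot} with $\sum_{i \le k} \pval_i$ in place of $\pval_k$. Adding the three cases as before yields \eqref{eq:cover}.

    Conversely, fix $k \in [s]$ and $\eps > 0$. Take $k$ bidders with value $1$ who bid $0$, and $k$ bidders with value $0$ who bid $1 + \eps$. Then
    \[
        \opt_j = D_{j,k}, \qquad \sum_i \pval_{i,j} = k\, d_{j,k+1}, \qquad \sum_i p_{i,j} = (1 + \eps)\, D_{j,k-1}.
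    \]
    Substituting into \eqref{eq:cover} and letting $\eps \to 0$ gives \eqref{eq:exact}.

    Finally, $\lambda^* \ge 1$, the terms with $k = s$ show that $\gamma^* \ge 0$, and $(\lambda^*, \gamma^*)$ satisfies \eqref{eq:exact} in every auction. The PoA bound follows from \eqref{eq:final}.
\end{proof}

With $\lambda$ and $\gamma$ as in the proof of Theorem~\ref{thm:main}, we have $\lambda^* = \lambda$ and $\gamma^* \le \gamma$, so the new bound is never weaker. If every auction has discount factors $(1, 1, 1/4)$, then $\lambda = 1$, $\gamma = 3/4$, and $\gamma^* = 1/2$, and the two bounds are $4/11$ and $2/5$. The bids in the converse need not form an equilibrium, so we do not claim that the new bound equals the PoA for all discount factors.

\end{document}
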